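\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\sd}{\mathrm{sd}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[Sharp limit theorems for persistence diagrams]{Sharp central limit theorems for persistence diagrams \\ of discrete time stationary processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

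\begin{document}

\begin{abstract}
In this article we give sharp conditions for the asymptotic normality of integrals against the sublevel set persistence diagram of a stationary sequence. Assuming only that the $\rho$-mixing coefficients satisfy $\sum_k\rho(2^k)<\infty$, we prove an invariance principle for every Borel function with $|f(b,d)|\le G(b)+G(d)$, where $G(X_1)$ belongs to the Lorentz space $L^{2,1}$. Neither the mixing rate nor the space $L^{2,1}$ can be improved. In particular, square integrability with respect to the limiting diagram does not suffice, even for a geometrically $\rho$-mixing Markov chain. For i.i.d.\ sequences, on the other hand, it is both necessary and sufficient. We also obtain a functional central limit theorem for the persistent Betti numbers, a central limit theorem for total persistence under the optimal moment condition, and a strong law for all Borel functions with an integrable envelope.
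\end{abstract}

\maketitle

\section{Introduction}

The sublevel set persistence diagram of a time series pairs each local minimum with the local maximum at which its component is absorbed by an older one. Summaries of this diagram, such as total persistence and persistent entropy, are used as features of physiological signals \citep{chung2021}, and inference based on them requires a distribution theory. For complexes built on point processes there are central limit theorems (CLTs) for persistent Betti numbers \citep{hiraoka2018,tada2026}, including functional ones \citep{krebs2022}. For random cubical sets there are CLTs for Betti numbers and lifetime sums \citep{hiraoka_cube} and for persistent Betti numbers \citep{miyanaga2023}. These do not address general functions of the diagram of a dependent time series.

The closest work to ours is \citet{thomas2024}, which proves a strong law for the diagram of a stationary ergodic sequence and a CLT for its integrals against step functions. That CLT (Theorem 4.6 there) assumes $\sum_k\rho(k)<\infty$, a continuous marginal distribution, a decay condition on partial maxima called max-root summability, and that the corners of the steps avoid the ends of the support. The discussion in that paper asks for a larger class of functions and for a functional CLT. It also points to $\sum_k\rho(k)/k<\infty$, which is equivalent to $\sum_k\rho(2^k)<\infty$, as the limit of what could be hoped for in the mixing rate.

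In Theorem~\ref{t:clt} we reach this rate and remove the other three hypotheses. We replace step functions by all Borel functions with an envelope in $L^{2,1}$, which includes every bounded Borel function. One would naturally hope for the CLT to hold whenever $f$ is square integrable with respect to the limiting diagram. Theorem~\ref{t:sharp} shows that this is false under $\rho$-mixing, and that $L^{2,1}$ is exactly the right condition on the envelope. Theorem~\ref{t:iid} shows that for i.i.d.\ sequences it is true, with a converse. We also prove the functional CLT (Theorem~\ref{t:donsker}), and show that a square integrable envelope suffices for convex functions of the lifetime under polynomial mixing (Theorem~\ref{t:convex}).

Several of our tools are classical. The pairing formula of Lemma~\ref{l:rep} and the counting of points by interval crossings are known in fatigue analysis, where the pairs are called rainflow cycles \citep{rychlik1987,rychlik1993}. Our main variance bound adapts the dyadic induction of \citet{ibragimov1975} to summands with an unbounded range of dependence, and Theorem~\ref{t:convex} uses the martingale approximation of \citet{gordin1969}. In the i.i.d.\ case our sums are relatives of the additive functionals of binary search trees studied by \citet{holmgren2015}. The space $L^{2,1}$ plays a similar role in the multiplier CLT \citep{ledoux1986}. Our counterexample exploits the fact that the past and future of a $\rho$-mixing sequence may jointly determine what lies between them, a phenomenon exhibited by \citet{bradley1986}.

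Section~\ref{s:background} contains the representations of the diagram that we use, and Section~\ref{s:slln} contains the strong law. The central limit theorems are stated in Section~\ref{s:clt}, together with applications to persistence statistics. Section~\ref{s:discuss} records what remains open, and Section~\ref{s:proofs} contains the remaining proofs.

\section{Background}\label{s:background}

We write $x\wedge y$ and $x\vee y$ for the minimum and maximum, $\|\cdot\|_q$ for the norm of $L^q(\P)$, $\sd$ for standard deviation, and $\mu(f)$ for $\int f\,d\mu$. Intervals of indices are intervals of integers.

\subsection{Persistent homology and representations}

Given real numbers $X_1,\dots,X_n$, filter the path on $\{1,\dots,n\}$ by letting vertex $i$ enter at level $X_i$ and the edge $\{i,i+1\}$ at level $X_i\vee X_{i+1}$. Let $\xi_n$ be the $0$-dimensional persistence diagram, regarded as a counting measure on $\Delta:=\{(b,d):-\infty<b<d\le\infty\}$. Its restriction $\tilde\xi_n$ to $\tilde\Delta:=\Delta\cap\R^2$ omits only the point $(\min_iX_i,\infty)$. Functions on $\Delta$ are extended by zero to the diagonal, and functions on $\tilde\Delta$ are also extended by zero to $d=\infty$.

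We need only one fact from topology \citep[Proposition 2.1]{thomas2024}. For real $s\le t$, the persistent Betti number
\[
\beta_n^{s,t}:=\xi_n\big((-\infty,s]\times(t,\infty]\big)
\]
is the number of maximal runs of indices with $X_i\le t$ that contain a value at most $s$. These numbers determine $\xi_n$. It follows that $\tilde\beta_n^{s,t}:=\tilde\xi_n((-\infty,s]\times(t,\infty))$ is the number of pairs of successive visits to $(-\infty,s]$ between which some value exceeds $t$.

For $i\in[1,n]$, define the following indices in $[1,n]$ when they exist:
\begin{align*}
\ell&:=\max\{j<i:X_j\le X_i\}, & r&:=\min\{j>i:X_j<X_i\},\\
\ell'&:=\max\{j<i:X_j>X_i\}, & r'&:=\min\{j>i:X_j\ge X_i\}.
\end{align*}
Then put
\[
D_i^n:=\max_{\ell\le j\le i}X_j\wedge\max_{i\le j\le r}X_j,\qquad
B_i^n:=\min_{\ell'<j\le i}X_j\vee\min_{i\le j<r'}X_j .
\]
If $\ell$ or $r$ does not exist, the corresponding maximum is $\infty$. If $\ell'$ or $r'$ does not exist, the corresponding minimum extends to the end of $[1,n]$. Ties are allowed.

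\begin{lemma}\label{l:rep}
For every $f$ we have $\xi_n(f)=\sum_{i=1}^nf(X_i,D_i^n)$ and $\tilde\xi_n(f)=\sum_{i=1}^nf(B_i^n,X_i)$.
\end{lemma}

\begin{proof}
Fix $s\le t$. We have $X_i\le s$ and $D_i^n>t$ exactly when $i$ is the leftmost minimizer of a run counted by $\beta_n^{s,t}$. We have $B_i^n\le s$ and $X_i>t$ exactly when $i$ is the rightmost maximizer between a pair of visits counted by $\tilde\beta_n^{s,t}$. So in both cases the two measures agree on all quadrants.
\end{proof}

\subsection{Probability and persistence}\label{ss:prob}

From now on $(X_i)_{i\in\Z}$ is strictly stationary and ergodic, with an arbitrary marginal distribution function $F$ and quantile function $Q$. Put $\F_i:=\sigma(X_j,j\le i)$. For $k\geq1$, the coefficient $\rho(k)$ is the supremum of $|\mathrm{Corr}(U,V)|$ over $U\in L^2(\F_0)$ and $V\in L^2(\sigma(X_j,j\ge k))$.

We may assume that the marginal is uniform on $(0,1)$. To see this, take i.i.d.\ uniform variables $U_i$ independent of $X$ and set $V_i:=F(X_i-)+U_i(F(X_i)-F(X_i-))$. Then $V$ is stationary and ergodic with uniform marginals, and $X_i=Q(V_i)$ a.s. The coefficients of $V$ are at most those of $X$, because the maximal correlation of independent joins is the largest of the individual maximal correlations \citep[Section 5]{bradley2005}. Finally, $\beta^{s,t}_n(X)=\beta_n^{F(s),F(t)}(V)$. Hence the integral of $f$ against the diagram of $X$ equals that of $f(Q(b),Q(d))$ against the diagram of $V$, where $Q(\infty):=\infty$.

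With uniform marginals, ergodicity shows that $\ell,r,\ell',r'$ exist a.s.\ in the two-sided sequence. They define stationary sequences $D_i$ and $B_i$, and a radius $R_i:=(i-\ell)\vee(r-i)$. We have $D_i^n=D_i$ when $\ell,r\in[1,n]$, and $B_i^n=B_i$ when $\ell',r'\in[1,n]$. The \emph{limiting diagram} is the finite measure
\[
\nu(A):=\P\big((X_0,D_0)\in A\big),\qquad A\subset\Delta,
\]
which is carried by $\tilde\Delta$. For a general marginal, $\nu$ is the restriction to $\Delta$ of the image of this measure under $Q\times Q$.

\begin{definition}
A Borel function $G:\R\to[0,\infty)$ is an \emph{envelope} of $f:\Delta\to\R$ if $|f(b,d)|\le G(b)+G(d)$ on $\Delta$, where $G(\infty):=0$. We put
\[
\|G\|_{2,1}:=\int_0^\infty\sqrt{\P(G(X_1)>\lambda)}\,d\lambda .
\]
\end{definition}

We have $\|G(X_1)\|_2\le\|G\|_{2,1}$, and $\|G\|_{2,1}$ is finite if $\E[G(X_1)^2\log^{1+\epsilon}(e+G(X_1))]<\infty$ for some $\epsilon>0$. Splitting $f$ in proportion to $G(b)$ and $G(d)$ gives
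\begin{equation}\label{e:split}
f=f_1+f_2,\qquad |f_1(b,d)|\le G(b),\qquad |f_2(b,d)|\le G(d).
\end{equation}

\section{Strong law of large numbers}\label{s:slln}

We begin with the strong law, which identifies the centering in the CLT.

\begin{theorem}\label{t:slln}
Let $X$ be stationary and ergodic, and let $f$ be a Borel function with an envelope satisfying $\E[G(X_1)]<\infty$. Then $f\in L^1(\nu)$ and $\xi_n(f)/n\to\nu(f)$ a.s.
\end{theorem}

\begin{proof}
Take uniform marginals and use \eqref{e:split}. By Lemma~\ref{l:rep}, for every $m$,
\[
\Big|\xi_n(f_1)-\sum_{i=1}^nf_1(X_i,D_i)\Big|\le2\sum_{i=1}^nG(X_i)\big(\ind{R_i>m}+\ind{i\le m\text{ or }i>n-m}\big).
\]
By the ergodic theorem, the right side divided by $n$ tends a.s.\ to $2\E[G(X_0);R_0>m]$, which vanishes as $m\to\infty$. Thus $\xi_n(f_1)/n\to\E f_1(X_0,D_0)$. The second representation in Lemma~\ref{l:rep} gives $\xi_n(f_2)/n\to\E f_2(B_0,X_0)$ in the same way. Both arguments apply to the indicator of a Borel set $A\subset\tilde\Delta$, so
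\begin{equation}\label{e:dual}
\P\big((B_0,X_0)\in A\big)=\nu(A).
\end{equation}
Therefore the two limits are $\nu(f_1)$ and $\nu(f_2)$.
\end{proof}

The limit $\xi_0$ of \citet{thomas2024} is $\nu/\nu(\Delta)$. Compared with Theorems 3.1 and 3.8 there, we need no density, no continuity of $f$, and no moment beyond the first.

\section{Central limit theorem}\label{s:clt}

Our basic assumption on the process is
\begin{equation}\label{e:M}
\sum_{k=0}^\infty\rho(2^k)<\infty.\tag{M}
\end{equation}
For $z\in[0,1]$ define
\[
W_n(f,z):=n^{-1/2}\big(\xi_{\lfloor nz\rfloor}(f)-\lfloor nz\rfloor\nu(f)\big),
\]
where the diagram of an empty sample is zero. The restricted diagram $\tilde\xi_n$ is covered by taking $f(b,\infty)=0$.

\begin{theorem}\label{t:clt}
Let $X$ be stationary and satisfy \eqref{e:M}. Let $\mathcal L$ be the space of Borel functions on $\Delta$ that have an envelope with $\|G\|_{2,1}<\infty$.
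\begin{enumerate}
\item[(i)] There is a constant $C$, depending only on $\rho(\cdot)$, such that for every $f\in\mathcal L$ with envelope $G$ and every $n$,
\[
\Big\|\max_{k\le n}|\xi_k(f)-k\nu(f)|\Big\|_2\le C\sqrt n\,\|G\|_{2,1}.
\]
\item[(ii)] For $f,g\in\mathcal L$ the limit $\Sigma(f,g):=\lim_nn^{-1}\Cov(\xi_n(f),\xi_n(g))$ exists, and $\E\xi_n(f)=n\nu(f)+o(\sqrt n)$. For $f_1,\dots,f_m\in\mathcal L$, the process $(W_n(f_j,\cdot))_{j\le m}$ converges weakly in $D([0,1],\R^m)$ to a Brownian motion with covariance matrix $(\Sigma(f_i,f_j))_{i,j}$.
\end{enumerate}
In particular, $n^{-1/2}(\xi_n(f)-\E\xi_n(f))\Rightarrow N(0,\Sigma(f,f))$ for every $f\in\mathcal L$.
\end{theorem}

Both hypotheses are optimal in the following sense.

\begin{theorem}\label{t:sharp}
\begin{enumerate}
\item[(i)] There is a stationary Markov chain with uniform marginals and $\rho(k)=O(e^{-ck})$, $c>0$, with the following property. For every nonincreasing $G:(0,1)\to[0,\infty)$ with $\|G\|_{2,1}=\infty$, there is a Borel $f$ with $|f(b,d)|\le G(b)$ such that $n^{-1/2}(\xi_n(f)-a_n)$ is not tight for any constants $a_n$.
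\item[(ii)] Let $\tau(k)\in(0,1]$ be nonincreasing with $\sum_k\tau(2^k)=\infty$. There is a stationary Gaussian sequence with $\rho(k)\le\tau(k)$ for all $k$ such that $n^{-1/2}(\beta_n^{1,1}-a_n)$ is not tight for any constants $a_n$.
\end{enumerate}
\end{theorem}

Every distribution on $[0,\infty)$ is that of $G(X_1)$ for some nonincreasing $G$ on $(0,1)$. So no condition on the distribution of the envelope that is weaker than $L^{2,1}$ can suffice. The choice $G(x)=x^{-1/2}/\log(e^2/x)$ gives a function $f\in L^2(\nu)$ for which the CLT fails. This cannot happen for independent observations.

\begin{theorem}\label{t:iid}
Let the $X_i$ be i.i.d.\ and let $f:\tilde\Delta\to\R$ be Borel. Then $n^{-1/2}(\tilde\xi_n(f)-a_n)$ is tight for some constants $a_n$ if and only if $\nu(f^2)<\infty$. In that case
\[
n^{-1/2}\big(\tilde\xi_n(f)-n\nu(f)\big)\Rightarrow N(0,\sigma_f^2),
\]
and $\sigma_f^2>0$ unless $\nu(f^2)=0$.
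\end{theorem}

For dependent sequences, a square integrable envelope is enough when $f$ is a convex function of the lifetime. The mixing condition in the next theorem is weaker than $\sum_k\rho(k)<\infty$, since $\rho$ is nonincreasing.

\begin{theorem}\label{t:convex}
Let $X$ be stationary with $\rho(k)=O(k^{-\gamma})$ for some $\gamma>1/2$. Let $g:[0,\infty)\to\R$ be Borel, and for some $a>0$ let it be bounded on $[0,a]$ and convex and nondecreasing on $[a,\infty)$. Put $f(b,d):=g(d-b)$ on $\tilde\Delta$. If $\E[g(2|X_1|)^2]<\infty$, then $n^{-1/2}(\tilde\xi_n(f)-n\nu(f))$ converges weakly to a centered normal law. The convergence holds jointly for finitely many such functions.
\end{theorem}

We next state a CLT that is uniform in the test function. An \emph{$\epsilon$-bracket} is a set $\{f:l\le f\le u\text{ on }\Delta\}$, where $l,u$ are Borel and $\nu(u-l)\le\epsilon$.

\begin{theorem}\label{t:donsker}
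Assume \eqref{e:M}. Let $\mathcal C$ be a class of Borel functions with $|f|\le1$ which, for some $K,D$ and all $\epsilon\in(0,1]$, is covered by at most $K\epsilon^{-D}$ $\epsilon$-brackets. Then $W_n$ converges weakly in $\ell^\infty(\mathcal C\times[0,1])$ to a tight centered Gaussian process with covariance $(z\wedge z')\Sigma(f,f')$.
\end{theorem}

\begin{example}
Indicators of half-lines need $O(1/\epsilon)$ brackets under any finite measure. Hence Theorem~\ref{t:donsker} applies to the quadrants and to the sets $\Delta_y:=\{(b,d)\in\Delta:d-b>y\}$, $y\ge0$. Under \eqref{e:M} alone, the persistent Betti numbers therefore satisfy a functional CLT over the whole half-plane $\{s\le t\}$, and so do the lifetime counts $\xi_n(\Delta_y)$ over $y\ge 0$.
\end{example}

We finish with the persistence statistics for which \citet{thomas2024} proves strong laws. Write $f_\alpha(b,d):=(d-b)^\alpha$ and $f_e(b,d):=(d-b)\log(d-b)$ on $\tilde\Delta$. We call $Y_n$ asymptotically normal if $\sqrt n(Y_n-c)$ has a centered normal limit, possibly degenerate, for some constant $c$.

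\begin{corollary}\label{c:stats}
Assume \eqref{e:M}, and let $X_1$ be nondegenerate.
\begin{enumerate}
\item[(i)] The total persistence $\tilde\xi_n(f_\alpha)/n$ is asymptotically normal if $\alpha>0$ and $|X_1|^\alpha\in L^{2,1}$. If $\alpha\ge1$ and $\rho(k)=O(k^{-\gamma})$ with $\gamma>1/2$, then $\E|X_1|^{2\alpha}<\infty$ suffices. For i.i.d.\ sequences and any $\alpha>0$, this moment condition is necessary and sufficient.
\item[(ii)] Let $E_n:=\log\tilde\xi_n(f_1)-\tilde\xi_n(f_e)/\tilde\xi_n(f_1)$ be the persistent entropy. Then $E_n-\log n$ is asymptotically normal if $|X_1|\log(e+|X_1|)$ is in $L^{2,1}$. Under the polynomial rate in (i), it suffices that this variable be in $L^2$.
\item[(iii)] If $\nu(\Delta_L)>0$, the centered truncated ALPS statistic $\int_0^L\log\xi_n(\Delta_y)\,dy-L\log n$ is asymptotically normal.
\end{enumerate}
\end{corollary}

\begin{proof}
Since $d-b\le2(|b|\vee|d|)$, and both marginals of $\nu$ are dominated by the law of $X_1$, the sufficiency statements follow from the theorems above and the delta method. For necessity in (i), we use the density \eqref{e:density} below. As $\int_0^v2uv(u+v)^{-3}du=1/4$, we have
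\[
\nu(f_\alpha^2)\ge\frac14\int_0^{1/4}\big(Q(1-v)-Q(1/2)\big)^{2\alpha}\,dv .
\]
The same bound holds for the lower tail, and Theorem~\ref{t:iid} applies.
\end{proof}

\section{Discussion}\label{s:discuss}

Theorems~\ref{t:clt} and \ref{t:sharp} identify the mixing rates and the envelopes for which the CLT holds for all processes and all test functions. Theorem~\ref{t:iid} settles the i.i.d.\ case for each individual function. We do not give a characterization for individual functions under dependence. The counterexample of Theorem~\ref{t:sharp}(i) is a very irregular function, and Theorem~\ref{t:convex} shows that regularity helps. We do not know whether $\E|X_1|^{2\alpha}<\infty$ suffices for total persistence under \eqref{e:M} alone; there our condition is stronger by a logarithmic factor. Our variance bound also depends on the linear order of the index set, so random fields would need a different argument.

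\section{Proofs}\label{s:proofs}

In Sections~\ref{ss:prelim}--\ref{ss:cltproof} we assume \eqref{e:M} and uniform marginals. The constant $C$ may change from line to line. In these three subsections it depends only on $\rho(\cdot)$ and on the exponents involved, unless stated otherwise.

\subsection{Preliminary estimates}\label{ss:prelim}

We use Theorem 1.1 of \citet{shao1995}. Let $(\zeta_j)$ be stationary and centered, with $\rho$-mixing coefficients bounded by a nonincreasing sequence $\rho_*(k)\to0$. For $q\ge2$ there is $K=K(q,\rho_*)$ such that
\[
\E\max_{l\le J}\Big|\sum_{j=1}^l\zeta_j\Big|^q\le KJ^{q/2}e^{K\sum_{i\le\log_2J}\rho_*(2^i)}\|\zeta_1\|_2^q+KJe^{K\sum_{i\le\log_2J}\rho_*(2^i)^{2/q}}\|\zeta_1\|_q^q .
\]
Given a block length $m$, put $I_j:=((j-1)m,jm]$. Call $(\zeta_j)$ a \emph{three-block sequence} if $\zeta_j$ is a fixed function of the $X_i$ with $i\in I_{j-1}\cup I_j\cup I_{j+1}$. For such a sequence we may take $\rho_*(k)=\rho(k-2)$ for $k\ge3$, whatever $m$ is. The first exponent above is then bounded, and the second is $o(\log J)$. So for $\delta>0$,
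\begin{equation}\label{e:shao}
\Big\|\max_{l\le J}\Big|\sum_{j=1}^l(\zeta_j-\E\zeta_j)\Big|\Big\|_q\le C\big(J^{1/2}\sd(\zeta_1)+J^{1/q+\delta}\|\zeta_1\|_q\big),
\end{equation}
and for $q=2$ the last term can be omitted.

The first lemma shows, in particular, that max-root summability is automatic under \eqref{e:M}.

\begin{lemma}\label{l:gap}
Let $p:=\P(X_0\in E)>0$ and $a>0$. Then $h(m):=\P(X_1,\dots,X_m\notin E)\le C_a(mp)^{-a}$.
\end{lemma}

\begin{proof}
Chebyshev's inequality and \eqref{e:shao} give $h(m)\le C_0/(mp)$. Looking only at the first and last thirds of $[1,3m]$ gives $h(3m)\le h(m)(h(m)+\rho(m))$. Choose an integer $K$ with $C_0/K+\rho(K)\le3^{-a}$, and put $m_0:=\lceil K/p\rceil$. By induction $h(3^jm_0)\le3^{-aj}$. The claim follows since $h$ is nonincreasing.
\end{proof}

\begin{lemma}\label{l:bounded}
Let $q\ge16$, $|f|\le1$ and $m_0\ge0$, and put $Z_i:=f(X_i,D_i)\ind{R_i>m_0}$. Then
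\begin{gather}
\Big\|\max_{k\le n}\Big|\sum_{i=1}^k(Z_i-\E Z_i)\Big|\Big\|_q\le C\big(\sqrt n\,(\E|Z_0|)^{1/8}+n^{1/4}\big),\label{e:bdd1}\\
\Big\|\max_{k\le n}\#\{i\le k:D_i^k\ne D_i\}\Big\|_q\le Cn^{1/4}.\label{e:bdd2}
\end{gather}
\end{lemma}

\begin{proof}
Let $\delta:=1/16$ and $M_m:=\#\{i\in[1,m]:R_i\ge m/2\}$. Suppose that $R_i\ge m/2$ and $X_i>m^{\delta-1}$. Then one of the two stretches of $\lceil m/2\rceil-1$ indices adjacent to $i$ avoids $(0,m^{\delta-1}]$. By Lemma~\ref{l:gap}, the probability that this happens for some $i\in[1,m]$ is at most $Cm^{-q}$. Hence, by \eqref{e:shao} with $\delta/2$ in place of $\delta$,
\[
\|M_m\|_q\le C+\big\|\#\{i\in[1,m]:X_i\le m^{\delta-1}\}\big\|_q\le Cm^\delta .
\]

If $D_i^k\neq D_i$, then $R_i\ge i\wedge(k+1-i)$. For fixed $k$, the number of such $i$ is at most a sum, over dyadic $m\le2n$, of two shifted copies of $M_m$. Its $L^q$ norm is at most $Cn^\delta$. Taking the maximum over $k$ costs a factor $n^{1/q}$, which proves \eqref{e:bdd2}.

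For \eqref{e:bdd1}, let $n'\in[n,2n)$ be a power of two. The terms with $R_i>n'$ contribute at most $M_{n'}+\E M_{n'}$. For dyadic $m\le n'$, the sums $\zeta_j:=\sum_{i\in I_j}Z_i\ind{m/2<R_i\le m}$ over blocks of length $m$ form a three-block sequence with $|\zeta_1|\le M_m$. With $\epsilon:=\E|Z_0|$ we have
\[
\|\zeta_1\|_q\le Cm^\delta,\qquad \|\zeta_1\|_2\le(Cm^\delta)^{3/4}(m\epsilon^{1/2})^{1/4}\le Cm^{1/3}\epsilon^{1/8}.
\]
An incomplete final block contributes at most $Cn^{1/q}m^\delta$ in $L^q$, uniformly in $k$. By \eqref{e:shao}, scale $m$ thus contributes at most $C\sqrt n\,m^{-1/6}\epsilon^{1/8}+Cn^{3/16}$. Summing over dyadic $m$ finishes the proof.
\end{proof}

\subsection{The maximal inequality}

The next lemma is the main step. The summands are not local, but they are dominated by local variables, and we apply the mixing hypothesis to the dominating variables as well.

\begin{lemma}\label{l:key}
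Let $T,E\subset(0,1)$ be Borel, with $p:=\P(X_0\in E)>0$ and $\P(X_0\in T)\le2p$. Suppose either that $E$ lies strictly below $T$ and $|f(b,d)|\le\one_T(b)$, or that $E$ lies strictly above $T$ and $|f(b,d)|\le\one_T(d)$. Then
\[
\Big\|\max_{k\le n}|\xi_k(f)-k\nu(f)|\Big\|_2\le C\sqrt{np}.
\]
\end{lemma}

\begin{proof}
Put $Z_i:=f(X_i,D_i)$ in the first case and $Z_i:=f(B_i,X_i)$ in the second. Then $|Z_i|\le\one_T(X_i)$, and $\E Z_i=\nu(f)$ by \eqref{e:dual}. If $X$ visits $E$ at a time after $i$, then $Z_i$ does not depend on the observations after that visit. The same holds for a visit before $i$. If there are visits on both sides of $i$ within $[1,k]$, then $Z_i$ equals the $i$th term of $\xi_k(f)$ in Lemma~\ref{l:rep}.

For an interval $I$ put $S_I:=\sum_{i\in I}Z_i$ and $N_I:=\sum_{i\in I}\one_T(X_i)$. By \eqref{e:shao}, for any event $A$,
\begin{equation}\label{e:N}
|S_I|\le N_I,\qquad\sd(N_I)\le C\sqrt{|I|p},\qquad\|N_I\one_A\|_2\le C\sqrt{|I|p}+2|I|p\sqrt{\P(A)}.
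\end{equation}

\emph{Step 1: we show that $v(m):=\sd(S_{(0,m]})\le C\sqrt{mp}$.} For $mp\le2$ this follows from \eqref{e:N}. Now let $m=m_j:=2^j\lceil1/p\rceil$, and put $x:=mp\ge2^j$ and $g:=\lceil x^{1/3}/p\rceil$. Let $I:=(0,m]$ and $I':=(m+3g,2m+3g]$. Let $A$ and $A'$ be the events that there is no visit to $E$ in $(m,m+g]$ and in $(m+2g,m+3g]$, respectively. Lemma~\ref{l:gap} gives $\P(A)=\P(A')\le Cx^{-4}$. Hence
\[
\|N_I\one_A\|_2\le C\sqrt x,\qquad\E[N_I\one_A]\le\|N_I\|_2\sqrt{\P(A)}\le C/x,
\]
and likewise for $I'$ and $A'$. Write
\[
\Cov(S_I,S_{I'})=\Cov(S_I\one_{A^c},S_{I'}\one_{A'^c})+\Cov(S_I\one_A,S_{I'})+\Cov(S_I\one_{A^c},S_{I'}\one_{A'}).
\]
The variables in the first covariance depend on indices at most $m+g$ and greater than $m+2g$, respectively. So this term is at most $\rho(g)(v(m)+C\sqrt x)^2$. The second term is at most
\begin{align*}
\E[N_I\one_AN_{I'}]+\E[N_I\one_A]\,\E N_{I'}
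&\le\rho(g)\|N_I\one_A\|_2\,\sd(N_{I'})+2\E[N_I\one_A]\,\E N_{I'}\\
&\le C\rho(g)x+C.
\end{align*}
The third term has the same bound, with $N_I$ and $N_{I'}\one_{A'}$ as the dominating variables. Also, $S_{(0,2m]}$ differs from $S_I+S_{I'}$ by two sums of length $3g$, and each of these has $L^2$ norm at most $Cx^{1/3}$. Therefore
\[
v(2m)\le\big(2v(m)^2+C\rho(g)(v(m)^2+x)+C\big)^{1/2}+Cx^{1/3}.
\]
For $w_j:=1\vee\big(v(m_j)/\sqrt{m_jp}\big)$ this gives
\[
w_{j+1}\le w_j\big(1+C\rho(\lceil2^{j/3}\rceil)+C2^{-j/6}\big).
\]
By \eqref{e:M}, $w_j\le C$ for all $j$. A general $m$ is a sum of distinct $m_j$ and a remainder of at most $1/p$, so the triangle inequality completes Step 1.

\emph{Step 2: the maximum.} If $np\le1$, the quantity to be bounded is at most $N_{(0,n]}+\E N_{(0,n]}$, and \eqref{e:N} applies. Otherwise take blocks $I_j$ of length $m:=\lceil\sqrt{n/p}\rceil$, and let $J:=\lceil n/m\rceil$. Then $mp\le2\sqrt{np}$, $J\le2\sqrt{np}$ and $Jm\le2n$.

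Let $A_j$ be the event that $I_{j-1}$ or $I_{j+1}$ contains no visit to $E$, so that $\P(A_j)\le C(mp)^{-2}$. Both $U_j:=S_{I_j}\one_{A_j^c}$ and $V_j:=N_{I_j}\one_{A_j}$ are three-block sequences. By \eqref{e:N} and Step 1,
\[
\|V_j\|_2\le C\sqrt{mp},\qquad\E V_j\le C,\qquad\sd(U_j)\le C\sqrt{mp}.
\]
If $I_{j-1}\cup I_j\cup I_{j+1}\subset[1,k]$, the contribution of $I_j$ to $\xi_k(f)$ differs from $U_j$ by at most $V_j$. At most three other blocks meet $[1,k]$. Thus for all $k\le n$,
\[
|\xi_k(f)-k\nu(f)|\le\max_{l\le J}\Big|\sum_{j=2}^l(U_j-\E U_j)\Big|+\sum_{j=1}^J(V_j+\E V_j)+3\max_{j\le J}(N_{I_j}+\E N_{I_j}).
\]
By \eqref{e:shao}, the first two terms have $L^2$ norm at most $C\sqrt{Jmp}+CJ$. The last has norm at most $C\sqrt J\,\sd(N_{I_1})+Cmp$. All of these are at most $C\sqrt{np}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:clt}(i)]
Suppose first that $|f(b,d)|\le\one_T(b)$, where $T$ has measure $p>0$. (If $p=0$, then $\xi_k(f)=\nu(f)=0$ a.s.) Split $T$ into $T_0:=T\cap(p/2,1)$ and $T_j:=T\cap(2^{-j-1}p,2^{-j}p]$ for $j\ge1$. Apply Lemma~\ref{l:key} to $f(b,d)\one_{T_j}(b)$ with $E:=(0,2^{-j-1}p]$. Summing over $j$ gives the bound $C\sqrt{np}$ for $f$. The case $|f(b,d)|\le\one_T(d)$ is handled in the same way, with sets $E$ at the upper end of $(0,1)$.

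In general, use \eqref{e:split} and write
\[
f_1(b,d)=\int_0^\infty\frac{f_1(b,d)}{G(b)}\ind{G(b)>\lambda}\,d\lambda,
\]
with a similar formula for $f_2$. Minkowski's integral inequality gives the result.
\end{proof}

\subsection{The invariance principles}\label{ss:cltproof}

We repeatedly use the following approximation principle. Suppose that for each $K$, the sequence $Y_n^K$ converges weakly to a centered Gaussian vector or a Brownian motion. Suppose also that $\lim_K\limsup_n\P(\|Y_n-Y_n^K\|>\epsilon)=0$ for all $\epsilon>0$. Then the limit laws are Cauchy in the Prokhorov metric, so their covariances converge. By Theorem 3.2 of \citet{billingsley1999}, $Y_n$ converges to the corresponding Gaussian limit. If the approximation holds in $L^2$, then convergence of first and second moments also passes from $Y_n^K$ to $Y_n$.

\begin{proof}[Proof of Theorem~\ref{t:clt}(ii)]
First let $f$ be bounded. The variable $f(X_i,D_i)\ind{R_i\le m}$ is a bounded function of $X_{i-m},\dots,X_{i+m}$. Let $S_k$ denote the centered partial sums of this sequence. Splitting $[1,2^j]$ into dyadic intervals and using \eqref{e:shao} gives
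\[
\|\E(S_{2^j}\mid\F_m)\|_2\le C_{m,f}\Big(1+\sum_{i\le j}2^{i/2}\rho(\lceil 2^{i-1}\rceil)\Big).
\]
Hence $\sum_j2^{-j/2}\|\E(S_{2^j}\mid\F_m)\|_2<\infty$. For a stationary ergodic sequence, this condition implies that $\Var(S_n)/n$ converges and that $n^{-1/2}S_{\lfloor nz\rfloor}$ converges weakly to a Brownian motion with the limiting variance \citep[Theorem 1.1 and Lemma 2.7]{peligrad2005}.

This applies to every linear combination of finitely many bounded functions. Increments over disjoint time intervals are asymptotically independent by mixing, so the convergence is joint. By Lemma~\ref{l:bounded},
\[
\limsup_{n\to\infty}\Big\|\sup_z\big|W_n(f,z)-n^{-1/2}S_{\lfloor nz\rfloor}\big|\Big\|_2\le C\sup|f|\;\P(R_0>m)^{1/8},
\]
which tends to $0$ as $m\to\infty$. This proves (ii) for bounded functions.

For $f\in\mathcal L$, the function $f\ind{|f|>K}$ has the envelope $2G\ind{G>K/2}$. The $L^{2,1}$ norm of this envelope tends to $0$ by dominated convergence. Part (i) and the approximation principle finish the proof.
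\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:donsker}]
Fix $q\ge16\vee32D$, and write $\|W_n(h)\|:=\sup_z|W_n(h,z)|$. Lemma~\ref{l:bounded} with $m_0=0$ shows that for $|h|\le2$, the $L^q$ norm of $\|W_n(h)\|$ is at most $C(\nu(|h|)^{1/8}+n^{-1/4})$.

For each $j$ fix a cover by at most $K2^{jD}$ brackets of size $2^{-j}$, with endpoints truncated to $[-1,1]$. Let $[l_jf,u_jf]$ be a bracket containing $f$, and put $J:=\lceil\log_2n\rceil$. Since $\xi_k$ is a positive measure, for $j_0<J$ we have
\[
\|W_n(f-l_{j_0}f)\|\le\sum_{j=j_0}^{J-1}\|W_n(l_{j+1}f-l_jf)\|+\|W_n(u_Jf-l_Jf)\|+n^{-1/2}.
\]
As $f$ varies, the function appearing at level $j$ ranges over at most $K^22^{(2j+1)D}$ functions, each of $L^1(\nu)$ norm at most $2^{1-j}$. So the supremum of the right side over $f$ has $L^q$ norm at most
\[
C\sum_{j=j_0}^J2^{j/16}\big(2^{-j/8}+n^{-1/4}\big)+n^{-1/2}\le C\big(2^{-j_0/16}+n^{-3/16}\big),
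\]
where $C$ now depends on $K$ and $D$ too. Theorem~\ref{t:clt} applies to the finite family $\{l_{j_0}f\}$, so $W_n$ is asymptotically tight by the finite partition criterion. The same theorem identifies the finite-dimensional limits. The result follows from Theorems 1.5.4 and 1.5.6 of \citet{vdv1996}.
\end{proof}

\subsection{Sharpness}

\begin{proof}[Proof of Theorem~\ref{t:sharp}(i)]
The chain has two independent components. The first dictates which observations are paired. The second allows $f$ to read, from the two values in a pair, the sum of a sequence of signs between their positions.

\emph{The first component.} Concatenate i.i.d.\ words of integers. The word $(0)$ has probability $1/2$ and order $0$. For $k\ge1$, the \emph{opening} word $(2k+1,-2k)$ and the \emph{closing} word $(2k,-2k-1)$ have order $k$ and probability $2^{-k-2}$ each. So the mean length of a word is $3/2$, and its order is at least $k$ with probability $2^{-k}$.

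Let $(L_i)$ be the stationary version of the sequence of letters. It is a Markov chain, and from any state it is at $0$ two steps later with probability at least $1/4$. It is therefore geometrically $\phi$-mixing, and hence geometrically $\rho$-mixing. Partition $(0,1)$ into intervals $J_c$ of length $\P(L_0=c)$, arranged in increasing order of $c$. Since $\P(L_0\le-2k)=\frac232^{-k}$, we have $J_{-2k}\subset(0,2^{-k})$.

\emph{The second component.} Let $\Gamma$ be the free group on two generators, and let $\chi:\Gamma\to\Z$ be the homomorphism sending both generators to $1$. The group acts by translation on $\{\pm1\}^\Gamma$, which we equip with the uniform product measure. Almost every point has trivial stabilizer. Let $g_i$ be i.i.d.\ and uniform on the generators and their inverses. Let $\omega_0$ be uniform and independent of them, and put $\omega_i:=g_i\omega_{i-1}$. Then $(\omega_i)$ is a stationary Markov chain, and the $\epsilon_i:=\chi(g_i)$ are i.i.d.\ fair signs.

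The nonconstant Walsh functions on $\{\pm1\}^\Gamma$ are indexed by the finite nonempty subsets of $\Gamma$. Since $\Gamma$ is torsion-free, it permutes them freely. On functions of mean zero, the transition operator is thus a direct sum of copies of the simple random walk operator on $\ell^2(\Gamma)$, which has norm $\sqrt3/2$ \citep{kesten1959}. So the coefficients of $(\omega_i)$ are at most $(\sqrt3/2)^k$.

Let $\varphi:\{\pm1\}^\Gamma\to[0,1]$ be given by binary expansion along an enumeration of $\Gamma$, and set
\[
X_i:=\inf J_{L_i}+|J_{L_i}|\,\varphi(\omega_i).
\]
Then $X_i$ is uniform and a.s.\ determines $(L_i,\omega_i)$. So $X$ is a Markov chain. It is geometrically $\rho$-mixing by the property of independent joins recalled in Section~\ref{ss:prob}.

\emph{The function.} Suppose that $b\in J_{-2k}$ and $d\in J_{2k}$, and that the elements $\omega,\omega'$ encoded by $b$ and $d$ satisfy $\omega'=\gamma\omega$ for a unique $\gamma\in\Gamma$. Then put $f(b,d):=G(2^{-k})\,\sgn\chi(\gamma)$, where $\sgn\,0=0$. Put $f:=0$ elsewhere. This function is Borel, and $|f(b,d)|\le G(b)$.

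Suppose that $L_i=-2k$. Then $L_{i-1}=2k+1$, so the left maximum in $D_i^n$ lies above $J_{2k}$ (it is $\infty$ if $i=1$). Words of order less than $k$ have all their letters in $(-2k,2k)$. Let $j$ be the starting index of the first word of order at least $k$ after $i$. If this is the closing word of order $k$ and $j<n$, then $r=j+1$ and $D_i^n=X_j\in J_{2k}$. In every other case $D_i^n$ lies above $J_{2k}$. Let $\Pi_k^n$ be the set of pairs $(i,j)$ of the first kind, which depends on $L$ only. Then a.s.
\[
\xi_n(f)=\sum_{k\ge1}G(2^{-k})\sum_{(i,j)\in\Pi_k^n}\sgn(\epsilon_{i+1}+\dots+\epsilon_j).
\]

\emph{Failure of tightness.} Let $f_K$ be the bounded function that retains only the terms $k\le K$. By symmetry $\E\xi_n(f_K)=0$, and Theorem~\ref{t:clt} gives $n^{-1/2}\xi_n(f_K)\Rightarrow N(0,\sigma_K^2)$ with convergence of variances.

Opening words of order $k$ occur at rate $\frac232^{-k-2}$. The next word of order at least $k$ is the closing word of order $k$ with probability $1/4$. Independently of this, it is at least $2^k$ words away with probability $(1-2^{-k})^{2^k-1}\ge e^{-1}$. Also $\E|\epsilon_1+\dots+\epsilon_m|\ge\sqrt{m/3}$. By the Cauchy--Schwarz inequality,
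\[
\sigma_K\ge\liminf_{n\to\infty}\frac1n\E\Big[\xi_n(f_K)\sum_{i=1}^n\epsilon_i\Big]\ge c\sum_{k=1}^KG(2^{-k})2^{-k/2}
\]
for an absolute $c>0$. The right side tends to infinity with $K$, because $\|G\|_{2,1}=\frac12\int_0^1G(x)x^{-1/2}dx=\infty$.

Given $L$, both $\xi_n(f_K)$ and $\xi_n(f-f_K)$ are odd nondecreasing functions of the signs. The inequality of \citet{harris1960}, which says that increasing events of independent variables are positively correlated, gives
\[
\P\big(\xi_n(f)\ge x\sqrt n\big)\ge\P\big(\xi_n(f_K)\ge x\sqrt n,\ \xi_n(f-f_K)\ge0\big)\ge\tfrac12\P\big(\xi_n(f_K)\ge x\sqrt n\big).
\]
Let $n\to\infty$ and then $K\to\infty$. We obtain $\liminf_n\P(\xi_n(f)\ge x\sqrt n)\ge1/4$ for every $x$. Since $\xi_n(f)$ is symmetric, no centering can make it tight.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp}(ii)]
Put $c(0):=1$ and $c(k):=\tau(k)/(8k)$ for $k\ge1$. Young's inequality $\sum_{k=1}^K\cos(k\lambda)/k\ge-1$ and summation by parts show that the $L^2$ function $1+2\sum_kc(k)\cos k\lambda$ is at least $1/2$. So there is a centered stationary Gaussian sequence with covariances $c(k)$, and it satisfies $\Var(\sum_i x_iX_i)\ge\frac12\sum_i x_i^2$.

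For Gaussian sequences, $\rho(k)$ is the maximal correlation between linear combinations \citep{kolmogorov1960}. Hilbert's inequality gives
\[
\sum_{i,j\ge0}|x_i||y_j|\,c(k+i+j)\le\frac{\pi\tau(k)}8\|x\|_{\ell^2}\|y\|_{\ell^2}.
\]
Hence $\rho(k)\le\pi\tau(k)/4\le\tau(k)$.

Up to an error of at most $1$, we have $\beta_n^{1,1}=\sum_{i=1}^{n-1}Y_i$ with $Y_i:=\ind{X_i\le1<X_{i+1}}$. Write $Y_i-\E Y_i=\kappa X_i+\kappa'X_{i+1}+Y_i'$, where $Y_i'$ is orthogonal to the affine functions of $(X_i,X_{i+1})$. The canonical correlation between two such pairs at distance $k$ is $O(1/k)$. By Mehler's formula $\Cov(Y_0',Y_k')=O(k^{-2})$, and so $\Var(\sum_{i<n}Y_i')=O(n)$.

The variables $S:=X_0+X_1$ and $T:=X_1-X_0$ are independent, and $Y_0=\ind{|S-2|<T}$ a.s. Therefore
\[
(\kappa+\kappa')(1+c(1))=\E[SY_0]=\E\big[S\,\P(T>|S-2|\mid S)\big]>0,
\]
as one sees by pairing the values $s$ and $-s$ of $S$. Thus $\beta_n^{1,1}-\E\beta_n^{1,1}$ is a nonzero multiple of $\sum_{i\le n}X_i$, plus a term that is $O(\sqrt n)$ in $L^2$. This sum is Gaussian, and its variance divided by $n$ tends to infinity because $\sum_kc(k)=\infty$.
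\end{proof}

\subsection{Independent observations}

We take the $X_i$ to be i.i.d.\ uniform, and write $u:=b$, $v:=1-d$ and $\lambda:=u+v$. Call $(i,j)$ a \emph{bar} if $b=X_i<X_j=d$ and $D_i=d$. Equivalently, the maximal stretch of values in $[b,d]$ around $i$ contains $j$, and it is bordered by a value above $d$ on the side of $i$ and by a value below $b$ on the side of $j$. This stretch together with its two borders is the \emph{window} of the bar. The description is symmetric under $x\mapsto1-x$.

By a \emph{geometric run} we mean an i.i.d.\ uniform sequence stopped just before its first exit from $(b,d)$. Its law is invariant under reversal. Summing over the lengths of the three parts of the window and over the two orientations shows that
\begin{equation}\label{e:density}
\nu(db,dd)=\frac{2uv}{\lambda^3}\,du\,dv,
\end{equation}
in agreement with \citet{thomas2024}. The same computation gives the law of $X$ conditional on $(X_0,D_0)=(b,d)$ and on the orientation. The three parts are geometric runs, the borders are uniform on $(d,1)$ and $(0,b)$, and the two half-lines outside the window are i.i.d.\ uniform. All of these pieces are independent.

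\begin{proof}[Proof of Theorem~\ref{t:iid}, sufficiency]
Let $\nu(f^2)<\infty$ and $Z_i:=f(X_i,D_i)$. We first show that
\begin{equation}\label{e:iidvar}
\Var\Big(\sum_{i=1}^nZ_i\Big)\le Cn\,\nu(f^2).
\end{equation}
Let $X'$ be an independent copy of $X$. Let $\delta_{s,i}$ be the absolute change in $Z_i$ when $X_s$ is replaced by $X_s'$. By the inequality of \citet{efron1981} and stationarity, the variance is at most
\[
\sum_{s\in\Z}\E\Big(\sum_{i=1}^n\delta_{s,i}\Big)^2\le\sum_{i=1}^n\sum_{s\in\Z}\E\Big[\delta_{s,i}\sum_{i'\in\Z}\delta_{s,i'}\Big]=n\,\E\Big(\sum_{i\in\Z}\delta_{0,i}\Big)^2 .
\]

A bar survives the replacement at $0$ if its window misses $0$, or if both $X_0$ and $X_0'$ lie in $(b,d)$. Put $m_s:=X_s\wedge X_s'$. Let $A$ be the sum of $|f|$ over the bars of $X$ whose window contains $0$ and for which $b\ge m_0$. By the symmetries $X_0\leftrightarrow X_0'$ and $x\mapsto1-x$, it suffices to prove $\E A^2\le C\nu(f^2)$.

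Let $\Lambda_s$ be the sum of $X_i^{-1/2}$ over all $i$ such that $X_i\ge m_s$ and every value strictly between $s$ and $i$ exceeds $X_i$. The birth index of each bar in $A$ occurs in $\Lambda_0$. By Cauchy--Schwarz, $A^2$ is at most $\Lambda_0$ times the sum of $f^2b^{1/2}$ over these bars. By stationarity,
\[
\E A^2\le\E\Big[Z_0^2X_0^{1/2}\sum_s\ind{m_s\le X_0}\Lambda_s\Big],
\]
where $s$ ranges over the window of the bar born at $0$.

Condition on $(X_0,D_0)=(b,d)$. The lower records of an i.i.d.\ uniform sequence have intensity $dx/x$. So the expected sum of $x^{-1/2}$ over the records $x\ge m$ is at most $2m^{-1/2}$. This bound holds for a geometric run as well. When we sum over the indices $s$ inside a geometric run, the marked index splits the run into two independent geometric runs, and the total weight is the expected length $(1-\lambda)/\lambda$.

Seen from $s$, the sequence thus consists of at most four geometric runs, two half-lines, and five single values. The runs and half-lines are independent of $m_s$, and each single value contributes at most $m_s^{-1/2}$ to $\Lambda_s$. We may therefore replace $\Lambda_s$ by $17m_s^{-1/2}$.

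The window has expected length at most $7/b$, so the indices with $X_s'\le b$ contribute at most $(7/b)\cdot2b^{1/2}$ to $\E\sum_sm_s^{-1/2}\ind{m_s\le b}$. The only indices with $X_s\le b$ are the birth and the lower border, and they contribute at most $3b^{-1/2}$. So the conditional expectation of $\sum_s\ind{m_s\le b}\Lambda_s$ is at most $Cb^{-1/2}$. This proves \eqref{e:iidvar}.

Next we compare $\tilde\xi_n(f)$ with $\sum_{i\le n}Z_i$. They differ only in the terms with $\ell<1$ or $r>n$. As $\P(R_0>m)\le2/(m+1)$, the sum of $|Z_i|$ over these terms has mean at most
\[
\E\big[|Z_0|\,(2R_0\wedge n)\big]\le C\sqrt{n\nu(f^2)}.
\]
The points $(X_i,D_i^n)$ with $\ell<1$ and $r\le n$ have intensity at most $\sum_{i\ge1}(1-b)^{i-1}u\lambda^{-2}=\lambda^{-2}$. The same holds at the other end of the sample. The event $\mathcal E$ that all of $X_1,\dots,X_n$ lie in $[\epsilon/n,1-\epsilon/n]$ has probability at least $1-2\epsilon$. By Cauchy--Schwarz and $\lambda\ge2\sqrt{uv}$,
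\[
\iint_{u,v\ge\epsilon/n}\frac{|f|}{\lambda^2}\,du\,dv\le\nu(f^2)^{1/2}\Big(\iint_{u,v\ge\epsilon/n}\frac{du\,dv}{2uv\lambda}\Big)^{1/2}\le\sqrt{n\nu(f^2)/\epsilon}.
\]
Altogether, $\E[|\tilde\xi_n(f)-n\nu(f)|;\mathcal E]\le C\sqrt{n\nu(f^2)/\epsilon}$ for $\epsilon\in(0,1)$. Apply this to $f\ind{|f|>K}$, and apply Theorem~\ref{t:clt} to $f\ind{|f|\le K}$. The CLT follows from the approximation principle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:iid}, necessity and nondegeneracy]
Assume tightness. We use the following observation twice. Suppose that, conditionally on some $\sigma$-field, $\tilde\xi_n(f)$ is a constant plus a sum of independent terms $\zeta_i$. Let the $\zeta_i'$ be conditionally independent copies. Then $n^{-1/2}\sum_i(\zeta_i-\zeta_i')$ is tight. Given the $\sigma$-field and the absolute values of these differences, their signs are independent and fair. The Paley--Zygmund inequality gives $\P(|\sum_i\pm x_i|\ge\frac12\|x\|_{\ell^2})\ge3/16$, so
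\begin{equation}\label{e:PZ}
\frac1n\sum_i(\zeta_i-\zeta_i')^2\quad\text{is tight.}
\end{equation}

\emph{Exchanging neighbors.} Divide the sample into consecutive blocks of four. Consider the blocks whose first value is the largest and whose last value is the smallest, and let $b<d$ be the two middle values. Changing their order from $(d,b)$ to $(b,d)$ increases $\beta_n^{s,t}$ by $\ind{b\le s,\,t<d}$. So it adds the point $(b,d)$ to the diagram and changes nothing else. Condition on everything except these orders. Then \eqref{e:PZ} and the law of large numbers give
\begin{equation}\label{e:swap}
\iint f^2uv\,du\,dv<\infty .
\end{equation}
In particular, $f^2$ is $\nu$-integrable on $\{\lambda\ge c\}$ for each $c>0$. If $\sigma_f^2=0$, the same argument shows that the average in \eqref{e:PZ} tends to $0$ in probability. The integral in \eqref{e:swap} then vanishes, which proves the nondegeneracy.

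\emph{Moving endpoints.} Cut $(0,1)$ into cells at the points $2^{-k}$, for $k\ge3$ of a given parity, and at the points $1-2^{-l}$, for $l\ge3$ of a given parity. There are four such partitions; fix one. Call a bar \emph{isolated} if each of its two endpoints is the only value of the window in its cell. The set of isolated bars $(i,j)$ is determined by the sequence of cells, and distinct bars have distinct endpoints.

Suppose that the window of an isolated bar lies in $[1,n]$. Moving $b$ or $d$ within its cell then changes $\beta_n^{s,t}$ only through the term $\ind{b\le s,\,t<d}$. Indeed, for $b\le t<d$ the run containing $i$ lies inside the window and has minimum $b$, while for $t\ge d$ it has merged with the run containing the lower border. So the rest of the diagram is unchanged.

Condition on all the cells, and on all values other than the endpoints of these bars. The endpoints are then independent and uniform in their cells. By \eqref{e:PZ} and the ergodic theorem, applied first to windows of bounded length, we get
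\begin{equation}\label{e:cells}
\sum_{I,I'}\pi(I,I')\,\Var_{I\times I'}(f)<\infty .
\end{equation}
Here $\pi(I,I')$ is the rate of isolated bars with $b\in I$ and $d\in I'$, and the variance is taken under the uniform distribution on $I\times I'$. For the cells given by $u\in(u_0,4u_0)$ and $v\in(v_0,4v_0)$, the computation behind \eqref{e:density} gives
\[
\pi(I,I')=\frac{2|I||I'|u_0v_0}{(4u_0+4v_0)^3}.
\]
This is comparable to $\nu(I\times I')$, and the density of $\nu$ varies by a bounded factor on $I\times I'$.

Let $J_{kl}$ be the rectangle $2^{-k-1}<u<2^{-k}$, $2^{-l-1}<v<2^{-l}$. Put $\nu_{kl}:=\nu(J_{kl})$, and let $m_{kl}$ be the Lebesgue average of $f$ on $J_{kl}$, which is finite by \eqref{e:swap}. For $k,l\ge4$, the rectangles $J_{kl}$ and $J_{k-1,l-1}$ lie in a common product of cells for one of the four partitions. So \eqref{e:cells} yields
\[
\sum_{k,l\ge4}\Big(\int_{J_{kl}}(f-m_{kl})^2\,d\nu+\nu_{kl}(m_{kl}-m_{k-1,l-1})^2\Big)<\infty .
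\]
By homogeneity, $\nu_{kl}=\nu_{k-1,l-1}/2$. Thus $x_{kl}:=\sqrt{\nu_{kl}}\,|m_{kl}|$ satisfies
\[
x_{kl}\le2^{-1/2}x_{k-1,l-1}+e_{kl},\qquad k,l\ge4,
\]
with $(e_{kl})$ square summable. The initial values, those with $k\wedge l=3$, are square summable by \eqref{e:swap}. Summing the geometric series along each diagonal shows that $(x_{kl})$ is square summable. Hence $f^2$ is $\nu$-integrable on $\{u\vee v<1/16\}$, and \eqref{e:swap} covers the remaining region.
\end{proof}

\subsection{Convex functions of the lifetime}

\begin{proof}[Proof of Theorem~\ref{t:convex}]
Here we keep the original marginal distribution. By convexity, $g(x\vee a)-g(a)=\int(x-y)_+\,\kappa(dy)$ for a measure $\kappa$ on $[a,\infty)$. Let $\mu$ be the image of $ds\,\kappa(dy)$ under $(s,y)\mapsto\theta=(s,s+y)$. For $\theta=(s,t)$ write $|\theta|:=|s|\vee|t|$ and $h_\theta:=\one_{(-\infty,s]\times(t,\infty)}$. Then $f$ is a bounded function plus $\int h_\theta\,\mu(d\theta)$, and
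\[
H(x):=\mu\{|\theta|\le|x|\}=g(2|x|\vee a)-g(a)
\]
satisfies $\E H(X_1)^2<\infty$.

Let $\Theta_k$, for $k\ge0$, be the set of $\theta$ with $2^{-k-1}<\P(|X_1|\ge|\theta|)\le2^{-k}$. Put $a_k:=2^{-k/2}\mu(\Theta_k)$. Then
\[
\frac12\sum_ka_k^2\le\iint\P\big(|X_1|\ge|\theta|\vee|\theta'|\big)\,\mu(d\theta)\,\mu(d\theta')=\E H(X_1)^2<\infty .
\]
For $\theta\in\Theta_k$ we have $p_\theta:=\P(X_1\le s)\wedge\P(X_1>t)\le2^{-k}$. Those $\theta$ with $p_\theta=0$, which include all $\theta$ outside $\bigcup_k\Theta_k$, contribute nothing to $\nu(f)$ and a.s.\ nothing to $\tilde\xi_n(f)$. We discard them.

\emph{A martingale for each $\theta$.} Fix $\theta$ and write $p:=p_\theta$. Call an observation \emph{low} if it is at most $s$, and \emph{high} if it exceeds $t$. Let $\eta_i$ be the indicator that the last low or high observation at or before time $i$ is low. Let $\zeta_i$ be the indicator that the first low or high observation at or after time $i$ is high. Put
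\[
Y_i:=\eta_{i-1}\ind{X_i>t},\qquad\tilde Y_i:=\ind{X_i\le s}\,\zeta_{i+1}.
\]
Checking the cases in which $X_i$ is low, high, or neither gives
\begin{equation}\label{e:cob}
Y_i-\tilde Y_i=\eta_{i-1}\zeta_i-\eta_i\zeta_{i+1}.
\end{equation}
Also, $\sum_{i=1}^n\tilde Y_i-\tilde\beta_n^{s,t}\in\{0,1\}$. Hence $\E Y_i=\E\tilde Y_i=\nu(h_\theta)\le p$. The sequence $\eta$ steps down exactly when $Y_i=1$, and $\zeta$ steps up exactly when $\tilde Y_i=1$. By stationarity,
\[
\P(\eta_i\ne\eta_{i-1})=\P(\zeta_i\ne\zeta_{i+1})=2\nu(h_\theta)\le2p.
\]

Let $T_m$ be either $\sum_{i=m}^{2m-1}(\tilde Y_i-\E\tilde Y_i)$ or $\zeta_m-\zeta_{2m}$. It is centered, it depends only on $(X_i)_{i\ge m}$, and
\[
\|T_m\|_1\le2mp,\qquad\|T_m\|_2\le C\sqrt{mp},\qquad\|T_m\|_\infty\le m .
\]
For the first choice of $T_m$, the $L^2$ bound comes from Theorem~\ref{t:clt}(i) applied to $h_\theta$, with the indicator of the less likely half-line as envelope. The remaining difference $\sum_{i\le m}\tilde Y_i-\tilde\beta_m^{s,t}$ is an indicator with mean at most $mp$.

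Mixing gives $\|\E(T_m\mid\F_0)\|_2\le Cm^{1/2-\gamma}\sqrt p$. Let $q>2$, with conjugate exponent $q'$. Interpolating this bound with the $L^\infty$ and $L^1$ bounds gives, for $w\in\{q,q'\}$,
\[
\|\E(T_m\mid\F_0)\|_w\le Cm^{(1-2\gamma)/q+1-2/q}\,p^{1/w}.
\]
Fix $q$ so close to $2$ that the exponent of $m$ is negative. We may then sum over dyadic $m$ and define
\[
\Phi_i:=\lim_{j\to\infty}\sum_{l=i+1}^{i+2^j-1}\E(\tilde Y_l-\E\tilde Y_l\mid\F_i)+\eta_i\,\E(\zeta_{i+1}\mid\F_i).
\]
Since $\E(\zeta_m\mid\F_0)\to\E\zeta_0$ by mixing, we obtain $\|\Phi_i-\eta_i\E\zeta_0\|_w\le Cp^{1/w}$. By \eqref{e:cob} and $\E(\tilde Y_m\mid\F_0)\to\E\tilde Y_0$, the variables
\[
M_i^\theta:=Y_i-\E Y_i+\Phi_i-\Phi_{i-1}
\]
are stationary martingale differences for $(\F_i)$. We choose versions that are jointly measurable in $\theta$. With constants independent of $\theta$,
\begin{equation}\label{e:mart}
\|M_i^\theta\|_w\le Cp_\theta^{1/w}\quad(w=q,q'),\qquad\Big\|\tilde\beta_n^{s,t}-n\nu(h_\theta)-\sum_{i=1}^nM_i^\theta\Big\|_2\le C .
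\end{equation}

\emph{Integration over $\theta$.} Put $f^K:=\sum_{k>K}\int_{\Theta_k}h_\theta\,\mu(d\theta)$ and $\epsilon_K^2:=\sum_{k>K}a_k^2$. We bound $\E|\tilde\xi_n(f^K)-n\nu(f^K)|$.

The levels $k>K$ with $2^k>n$ contribute at most $\sum_k2n2^{-k}\mu(\Theta_k)\le C\sqrt n\,\epsilon_K$. For the levels $k>K$ with $2^k\le n$ we use \eqref{e:mart}. The error terms contribute at most $C\sum_k\mu(\Theta_k)\le C\sqrt n\,\epsilon_K$. By orthogonality of the increments and H\"older's inequality, the martingale part has second moment at most
\[
Cn\sum_{K<k\le l}\mu(\Theta_k)\mu(\Theta_l)\,2^{-k/q}2^{-l/q'}=Cn\sum_{K<k\le l}a_ka_l\,2^{-(l-k)(1/2-1/q)}\le Cn\,\epsilon_K^2 .
\]
Thus $\E|\tilde\xi_n(f^K)-n\nu(f^K)|\le C\sqrt n\,\epsilon_K$, and $\epsilon_K\to0$. Apart from the discarded $\theta$, the function $f-f^K$ is bounded. Theorem~\ref{t:clt} and the approximation principle now give the result, jointly for finitely many functions.
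\end{proof}

\end{document}
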